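# Rotating solutions of the O(N) model beyond the mean field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condensates rotating in isospin space are constructed for the exact Schrödinger equation of an N-component scalar field, N ≥ 3, on a three-dimensional lattice. Their amplitude is given by the leading form of the gap equation of Vautherin and Matsui. The relative error is of order $\sqrt\lambda$, uniformly in the volume, in the temperature (below the cutoff) and in N, as long as $\lambda N$ is bounded. The gap equation therefore becomes exact at large N for every value of $\lambda N$. The rotation persists for times which diverge with the volume.

## 1 Introduction

The classical sigma model has solutions in which the field turns uniformly in isospin space, as shown by Anselm and Ryskin [1]. Vautherin and Matsui [2] found their counterparts in the Gaussian mean field approximation. They concluded, to first order in $q^2$, that quantum fluctuations amplify a condensate rotating in time. The same equations were later solved numerically at finite temperature [3]. Since the frequency $\omega$ acts as a chemical potential in the rotating frame, the problem has also been studied in the loop and $1/N$ expansions at finite density [4, 5]. None of these calculations controls the error of the approximation, or shows that the exact theory has a condensate.

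Rigorous results are available for $\omega=0$. There, long range order follows from reflection positivity [6, 7], and for classical spins the large N limit has been controlled uniformly in the volume [8]. Rotation destroys spatial reflection positivity. Recently condensation was proved without this property for the dilute hard sphere gas [9]. That work concerns a nonrelativistic gas with one component, and it does not locate the transition.

In this note we remove the Gaussian approximation for rotations in time. We show that the full dynamics has rotating solutions, and we determine their amplitude and the threshold at which they appear. The result includes the regime where the fluctuation term of the gap equation is as large as the classical one. To our knowledge no such result was available for $N\ge3$ and $\omega\neq0$.

Averaging over random paths which rarely meet is an idea of Benjamini, Pemantle and Peres and of Häggström and Mossel [10]. It was turned into a proof of long range order in [11]. Its combination with joint bounds on defects and with detours around them follows the scheme of [9]. Two ingredients are added here. One is a local lower bound on the amplitude which is uniform in N. The other is a moment inequality for opposite charge lines, which gives almost complete phase coherence and thereby fixes the value of the condensate.

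## 2 Exact and Mean Field Equations

As in [2] the model is treated as a cutoff theory. We use a periodic cubic lattice with unit spacing and $L^3$ sites, and the Hamiltonian

$$H=\sum_x\Big[\tfrac12\pi_x^2+\tfrac12m_0^2\varphi_x^2+\tfrac{\lambda}{24}(\varphi_x^2)^2\Big]+\tfrac12\sum_{\langle xy\rangle}(\varphi_x-\varphi_y)^2 .\tag{1}$$

The first two flavors are combined into $\Phi_x=\varphi_{1,x}+i\varphi_{2,x}=r_xe^{i\theta_x}$. The other $n=N-2$ flavors form a vector $\chi_x$. The charge at a site is $\nu_x=-i\partial/\partial\theta_x$, and $Q=\sum_x\nu_x$ is conserved.

For $q_\mu=(\omega,\mathbf 0)$ the mean field equations of [2, 3] give

$$\tfrac\lambda6\varphi_0^2=\omega^2-m_0^2-\tfrac\lambda6\,{\rm tr}\,S-\tfrac\lambda3S_{11},\qquad \mu^2=\omega^2+\tfrac\lambda3(S_{33}-S_{11}).$$

Here $S$ is the propagator at coincident points. For $a\geq3$ one has $S_{aa}=G(\mu^2)$, where at temperature $T$

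$$G(s)=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac{\coth(\Omega_k/2T)}{2\Omega_k},\qquad \Omega_k^2=s+2\sum_i(1-\cos k_i).$$

Dropping the terms of order $\lambda$ which carry no factor $n$ leaves $\mu=\omega$ and

$$\tfrac\lambda6\varphi_0^2=\Delta\equiv\omega^2-m_0^2-\tfrac{\lambda n}{6}\,G,\qquad G\equiv G(\omega^2).\tag{2}$$

From now on (2) serves only as the definition of $\Delta$ and $\varphi_0$. No approximation is made in what follows.

## 3 Rotating Solutions

Fix $\omega>0$, a real $m_0^2$, and arbitrary numbers $g,\kappa>0$. There exist $\lambda_0>0$ and $C$, depending only on these four numbers, such that the two statements below hold whenever

$$N\ge3,\qquad 0<\lambda\le\lambda_0,\qquad\lambda N\le g,\qquad 0\le T\le1,\qquad L\ge1/\lambda .$$

We denote by $\varrho_T$ the Gibbs state of $H-\omega Q$.

**(A)** *Suppose $\Delta\ge\kappa$. Then in the state $\varrho_T$, for all sites $x$ and $y$,*

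$$\big|\langle\bar\Phi_x\Phi_y\rangle-\varphi_0^2\big|\le C\varphi_0 .\tag{3}$$

*Moreover there is a translation invariant state whose exact evolution $\varrho(t)=e^{-iHt}\varrho(0)e^{iHt}$ satisfies, for all $x$ and $t$,*

$$\Big\langle\big|\Phi_x-\varphi_0e^{i\omega t}\big|^2+\big(|\chi_x|-\sqrt{nG}\big)^2\Big\rangle_{\varrho(t)}\le C\Big(1+\frac{|t|+Tt^2}{\lambda L^3}\Big).\tag{4}$$

**(B)** *Suppose $\Delta\le-\kappa$. Then $\langle|\Phi_x|^2\rangle\le C$ in the state $\varrho_T$.*

In case (A) the amplitude $\varphi_0$ is of order $\lambda^{-1/2}$. The error in (4) has the size of the zero point motion of a single oscillator. If $L\to\infty$ is taken first, this accuracy holds for all times.

The next four sections prove these statements. The letters $c$ and $C$ denote positive constants depending only on $\omega,m_0^2,g,\kappa$, and $\lambda_0$ is decreased as needed. We take $\beta=1/T$ finite. All bounds are uniform in $\beta\ge1$, so $T=0$ follows as a limit at fixed $L$.

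We use the following standard tools [14]: the Feynman–Kac and Trotter formulae, the diamagnetic and Golden–Thompson inequalities, and Hölder's inequality for traces.

## 4 Gap Equation in the Rotating Frame

After completing squares, $H-\omega Q$ is equal up to a constant to

$$K=K_\Phi+K_\chi+\frac\lambda{24}\sum_x(\varphi_x^2-R^2)^2,\qquad R^2=\frac6\lambda(\omega^2-m_0^2).\tag{5}$$

Here $K_\chi$ is the Hamiltonian of $n$ free fields of mass $\omega$, and

$$K_\Phi=\tfrac12\sum_xp_x^2+\tfrac12\sum_{\langle xy\rangle}|\Phi_x-\Phi_y|^2,\qquad p=(\pi_1+\omega\varphi_2,\ \pi_2-\omega\varphi_1).$$

For an operator $X$ put $F(X)=-T\log{\rm Tr}\,e^{-\beta X}$. This is the minimum over states of $\langle X\rangle_\varrho-T\mathcal S(\varrho)$, where $\mathcal S$ is the entropy. We write $\mathcal F(\varrho)=\langle K\rangle_\varrho-T\mathcal S(\varrho)$.

We first show that, in case (A), a low free energy forces the amplitudes to obey the gap equation. Consider a torus of any side $\ell$ larger than a suitable constant. Let $G_\ell=G+O(1/\ell)$ be the corresponding momentum sum, and set

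$$\varphi_\ell^2=R^2-nG_\ell,\qquad d_x=|\chi_x|-\sqrt{nG_\ell}.$$

Then $3\kappa/\lambda\le\varphi_\ell^2\le R^2\le C/\lambda$. The claim is that every state satisfies

$$\sum_x\big\langle(r_x-\varphi_\ell)^2+d_x^2\big\rangle_\varrho\le C\big[\mathcal F(\varrho)-F(K)+\ell^3+\log(1/\lambda)\big].\tag{6}$$

For an upper bound on $F(K)$, take the Gibbs state of $K_\chi$ and, for each $\Phi_x$, a Gaussian packet of unit width centered at $\varphi_\ell$ with $\langle p_x\rangle=0$. The quantity

$$\varphi^2-R^2=(r^2-\varphi_\ell^2)+(\chi^2-nG_\ell)\tag{7}$$

then has mean square at most $C(\varphi_\ell^2+n)\le C/\lambda$. Hence

$$F(K)\le F(K_\chi)+C\ell^3.\tag{8}$$

For a lower bound put $d'=|\varphi|-R$. If $|d|,|d'|\le R$, equation (7) gives $|r-\varphi_\ell|\le3R(|d|+|d'|)/\varphi_\ell$. Otherwise $|r-\varphi_\ell|\le R+|d'|\le2(|d|+|d'|)$. Since $R|d'|\le|\varphi^2-R^2|$, in both cases

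$$(r-\varphi_\ell)^2\le C\big[\lambda(\varphi^2-R^2)^2+d^2\big].$$

For a small constant $a>0$ it follows that

$$K-a\sum_x\big[(r_x-\varphi_\ell)^2+d_x^2\big]\ge\Big[K_\Phi+a\sum_x(r_x-\varphi_\ell)^2\Big]+\Big[K_\chi-\frac{\omega^2}8\sum_xd_x^2\Big].\tag{9}$$

The two brackets on the right act on different variables.

The first bracket is nonnegative, so its partition function is largest at $\beta=1$. There it is bounded by the classical one, by the diamagnetic and Golden–Thompson inequalities. Keeping only the bonds of a spanning tree and the potential at one site, we obtain the bound $\int d^2\Phi\,e^{-a(r-\varphi_\ell)^2}\le C\varphi_\ell$. The free energy of this bracket is thus at least $-C\log(1/\lambda)$.

The partition function of the second bracket is that of $K_\chi$ multiplied by $\mathbb E\,e^{\omega^2J^2/8}$, where $J^2=\int_0^\beta\sum_xd_x^2\,d\tau$. The average is over the periodic free field, whose covariance on $L^2$ is at most $\omega^{-2}$. The functional $J$ is 1-Lipschitz on $L^2$, so Gaussian concentration [15] gives

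$$\mathbb P(J\ge\mathbb EJ+u)\le e^{-\omega^2u^2/2}.$$

Also $\mathbb E\,d_x^2\le\mathbb E(\chi_x^2-nG_\ell)^2/(nG_\ell)=2G_\ell$. Therefore

$$\mathbb E\,e^{\omega^2J^2/8}\le2e^{\omega^2\mathbb EJ^2/4}\le e^{C\beta\ell^3},$$

and the second bracket has free energy at least $F(K_\chi)-C\ell^3$. Together with (8) and (9) this proves (6).

For $\ell=L\ge1/\lambda$ we have $\varphi_L=\varphi_0+O(1)$ and $\sqrt{nG_L}=\sqrt{nG}+O(1)$. So every translation invariant state with $\mathcal F(\varrho)-F(K)\le CL^3$, and in particular $\varrho_T$, obeys

$$\big\langle(r_x-\varphi_0)^2+(|\chi_x|-\sqrt{nG})^2\big\rangle\le C.\tag{10}$$

Statement (B) is obtained in the same way. The function $s-m_0^2-\lambda nG_L(s)/6$ has slope between $1$ and $C$ for $s\ge\omega^2$, and it is at most $-\kappa/2$ at $s=\omega^2$. It therefore has a zero $s$ with $c\le s-\omega^2\le C$. Up to a constant,

$$K=K_\Phi+\tfrac12(s-\omega^2)\sum_xr_x^2+K_\chi(s)+\frac\lambda{24}\sum_x\big(\varphi_x^2-nG_L(s)\big)^2,$$

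where $K_\chi(s)$ has squared mass $s$. Packets centered at the origin show that the free energy of this operator is at most $F(K_\chi(s))+CL^3$. On the other hand $K_\Phi+\frac14(s-\omega^2)\sum r_x^2$ has free energy at least $-CL^3$, by the classical bound used above. Dropping the quartic term, we find $\frac14(s-\omega^2)\sum_x\langle r_x^2\rangle\le CL^3$. This is (B).

From here on we assume $\Delta\ge\kappa$.

## 5 Structure of the Amplitude Fluctuations

Equation (10) shows that sites with a small amplitude are rare. It does not prevent them from forming walls, across which the phase would be lost. We now prove an estimate which does.

**Path representation.** In the variables $(r,\chi,\nu)$ the only terms of $K$ which change the charges are $-\frac12r_ur_ve^{i(\theta_v-\theta_u)}$, one for each oriented bond $(u,v)$. We expand ${\rm Tr}\,e^{-\beta K}$ in these terms and apply the Feynman–Kac formula to $r$ and $\chi$.

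A configuration consists of periodic continuous paths $r(\tau)>0$ and $\chi(\tau)$, together with periodic integer charges $\nu(\tau)$. The charges change by *hops* of one unit along a bond. The weight is

$$dm(r,\chi)\ e^{\beta\omega Q-\frac12(\nu,\nu)}\prod_{\rm hops}\tfrac12r_u(\tau)r_v(\tau)\,d\tau,\qquad(b,b')\equiv\int_0^\beta\sum_v\frac{b_vb'_v}{r_v^2}\,d\tau.\tag{11}$$

The measure $dm$ is positive and does not depend on the charges or the hops. Dividing by $Z={\rm Tr}\,e^{-\beta K}$ gives a probability $P$.

We also need to insert the unitary operators $e^{i(\theta_v-\theta_u)}$ at given times in $[0,1]$, for arbitrary sites $u,v$. Each insertion forces a move of one unit of charge from $u$ to $v$, and carries no weight of its own. For a list $\mathcal D$ of forced moves, (11) divided by the same $Z$ defines a positive measure $P_{\mathcal D}$. We write $P_{\mathcal D}[Y]$ for the integral of $Y$. By Hölder's inequality $P_{\mathcal D}[1]\le1$.

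The representation also shows that $\langle\bar\Phi_y\Phi_z\rangle\ge0$. This remains true if a potential depending on $r$ is added to $K$.

**Cost of lowering the amplitude.** For a set of sites $A$ and $0\le\eta\le1$, let $K_A=K+\eta\sum_{x\in A}r_x^2$. We show that for suitable constants $\eta,c_0>0$, and all $A$,

$$F(K_A)-F(K)\ge\eta c_0|A|/\lambda .\tag{12}$$

Let $\varrho$ be the Gibbs state of $K_A$. The left side of (12) is at least $\eta\sum_{x\in A}\langle r_x^2\rangle_\varrho$. So it suffices to prove that $u_x\equiv\lambda\langle r_x^2\rangle_\varrho\ge c_0$ at every site.

Take a subsystem $B$, a state $\sigma$ of $B$ and a unitary operator $U$, and put $\varrho'=U(\sigma\otimes\varrho_{B^c})U^\dagger$. The variational principle and the subadditivity of entropy give

$$\langle K_A\rangle_\varrho-T\mathcal S(\varrho_B)\le\langle K_A\rangle_{\varrho'}-T\mathcal S(\sigma).\tag{13}$$

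We apply this inequality three times.

(i) Let $B$ be one site $x$, let $\sigma$ be the ground state of $N$ unit oscillators, and let $U=1$. The terms of $K_A$ which involve $x$ contribute at most $C/\lambda+3\max_z\langle\varphi_z^2\rangle$ to the right side.

On the left side we drop the nonnegative bond terms. We bound half of the quartic term by

$$\tfrac\lambda{48}(\varphi^2-R^2)^2\ge\varphi^2-C/\lambda .$$

The resulting $N$ oscillators have free energy at least $-CN\ge-C/\lambda$. Hence

$$\tfrac\lambda{48}\langle(\varphi_x^2-R^2)^2\rangle\le C/\lambda+3\max_z\langle\varphi_z^2\rangle .$$

Applying this first at the maximizing site, and then at any site, we get

$$\lambda\langle\varphi_x^2\rangle\le C,\qquad\lambda^2\langle(\varphi_x^2)^2\rangle\le C.\tag{14}$$

This holds on every torus of side at least 3, uniformly in $A$ and $\eta$.

(ii) Let $B$ be a cube of side $\ell$, let $\sigma$ be the Gibbs state of $K$ on the torus of side $\ell$, and let $U=1$. The terms of $K_A$ which involve $B$ differ from the Hamiltonian of that torus by $O(\ell^2)$ bonds and by the $\eta$ term. By (14), the free energy of $\varrho_B$ on the small torus exceeds the minimum by at most $C(\ell^2+\eta\ell^3)/\lambda$.

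We choose $\eta=1/\ell$. Then (6) gives

$$\ell^{-3}\sum_{x\in B}\langle(r_x-\varphi_\ell)^2\rangle\le C\big[(\ell\lambda)^{-1}+\log(1/\lambda)\big].$$

Fix $\ell$ as a large constant, and then take $\lambda$ small. The right side becomes at most $\varphi_\ell^2/4$. Every cube of side $\ell$ therefore contains a site with $u_x\ge3\kappa/4$.

(iii) Let $B$ be the single variable $\Phi_x$, and let $\sigma$ be the ground state of two unit oscillators. For a neighbor $y$ of $x$ and $0<\alpha\le1$, let $U$ be the shift $\Phi_x\to\Phi_x+\alpha\Phi_y$. The terms of $K_A$ containing $\Phi_x$ are

$$h=\tfrac12p_x^2+(3+\eta1_{x\in A})r_x^2+\tfrac\lambda{24}\big[r_x^4+2r_x^2(\chi_x^2-R^2)\big]-\sum_{z\sim x}{\rm Re}\,\bar\Phi_x\Phi_z .$$

The operator $\frac12p_x^2+3r_x^2$ has free energy at least $-C$. By (14) and the Schwarz inequality,

$$\langle h\rangle_\varrho-T\mathcal S(\varrho_B)\ge-C-C\sqrt{u_x}/\lambda,$$

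$$\langle h\rangle_{\varrho'}\le C+C\alpha^2/\lambda-\alpha\sum_{z\sim x}\langle\bar\Phi_y\Phi_z\rangle_\varrho .$$

All terms of the last sum are nonnegative, and the one with $z=y$ equals $u_y/\lambda$. The only other term of $K_A$ affected by $U$ is $\frac12p_y^2$. Its mean increases by at most $C\alpha^2$, because $\langle\pi_x\rangle_\sigma=0$.

Thus (13) gives $\alpha u_y\le C(\sqrt{u_x}+\alpha^2+\lambda)$. Taking $\alpha$ to be a small multiple of $u_y$, we obtain

$$u_y^2\le C(\sqrt{u_x}+\lambda).$$

Starting from the site found in (ii), at most $3\ell$ applications of this inequality reach any site of the cube. For small $\lambda$ they give $u_x\ge c_0>0$, and (12) is proved.

**Bad sites.** Put $r_*^2=c_0/(8\lambda)$. A site $v$ is called *good* if $r_v(\tau)\ge r_*$ for all $\tau\in[0,1]$, and *bad* otherwise. We show that for all $A$ and all $\mathcal D$,

$$P_{\mathcal D}(\text{all sites of }A\text{ are bad})\le\varepsilon^{|A|},\qquad\varepsilon=e^{-c/\lambda}.\tag{15}$$

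At a bad site either $r_v\le2r_*$ throughout $[0,1]$, or $r_v$ crosses the interval $[r_*,2r_*]$.

For the first possibility, Hölder's inequality and (12) give

$$P_{\mathcal D}\Big[e^{-\eta\int_0^1\sum_{v\in A}r_v^2\,d\tau}\Big]\le e^{F(K)-F(K_A)}\le e^{-\eta c_0|A|/\lambda}.$$

So it occurs at all sites of $A$ with measure at most $e^{-\eta c_0|A|/2\lambda}$.

For the second possibility we use Davies' conjugation [16]. Let $\zeta$ be smooth, with $0\le\zeta'\le1$, $\zeta'=1$ on $[r_*,2r_*]$ and $\zeta'=0$ outside $[r_*/2,3r_*]$. For $W=\sum_va_v\zeta(r_v)$ one has

$$e^WKe^{-W}=K-\tfrac12|\nabla W|^2+iW',$$

where $W'$ is self-adjoint. The Trotter formula and Hölder's inequality then give, for the Schatten norms,

$$\|e^We^{-\delta K}e^{-W}\|_{\beta/\delta}\le e^{\delta\sum a_v^2/2}\,Z^{\delta/\beta}.$$

For step functions $a_v(\tau)$ on $[0,1]$, another use of Hölder's inequality yields

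$$P_{\mathcal D}\Big[\exp\sum_v\int a_v\,d\zeta(r_v)\Big]\le\exp\Big(\tfrac12\sum_v\int a_v^2\,d\tau\Big).\tag{16}$$

During a crossing, $\zeta(r_v)$ moves at least $r_*/2$ away from its initial value. Since $\sum_{j\ge0}2^{-j/4}<7$, its increment over some dyadic interval of length $2^{-j}$ must exceed $h_j=r_*2^{-j/4}/14$ in modulus. Choose such an interval and a sign for each site, and apply (16) with $a_v=\pm2^jh_j$ on that interval. Summing over the choices, we find that crossings at all sites of $A$ have measure at most

$$\Big(\sum_{j\ge0}2^{j+1}e^{-r_*^22^{j/2}/392}\Big)^{|A|}\le e^{-c|A|/\lambda}.$$

One of the two possibilities occurs on at least half of $A$. Summing over the subsets of $A$ proves (15).

## 6 Calculation of the Phase Correlation

We now show that in the state $\varrho_T$, for all $x$ and $y$,

$$\langle\cos(\theta_x-\theta_y)\rangle\ge1-C\lambda .\tag{17}$$

Distances are measured in the maximum norm. It is enough to treat $0<D\equiv|x-y|\le L/200$. Indeed any two sites are joined by at most 200 such steps, and the root mean square of $e^{i\theta_x}-e^{i\theta_y}$ obeys the triangle inequality.

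**Charge lines.** Let $\gamma=(v_0,\dots,v_m)$ be a self-avoiding nearest neighbor path. Given times $\tau_1,\dots,\tau_m\in(0,1)$, define

$$b(\tau)=\sum_{i=1}^m(\delta_{v_i}-\delta_{v_{i-1}})1_{\tau>\tau_i}-(\delta_{v_m}-\delta_{v_0})$$

for $0<\tau<1$, and $b=0$ at other times. This function is supported on $\gamma$, and its components are bounded by 1. Set

$$X_\gamma=\sum\ e^{(\nu,b)-\frac12(b,b)}\prod_{i=1}^m\frac2{r_{v_{i-1}}(\tau_i)\,r_{v_i}(\tau_i)}\ \ge0 .$$

The sum runs over all ways of selecting, for each $i$, one hop $v_{i-1}\to v_i$ of the configuration with time $\tau_i\in(0,1)$.

In a product of such variables the same hop may be selected by $p\ge2$ of the paths. We then call it shared. A *pattern* specifies which oriented bonds carry shared hops, and which paths share them.

Erase the selected hops and replace $\nu$ by $\nu'=\nu-\sum_jb_j$. The new configuration has a list $\mathcal D$ of forced moves of two kinds:

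- one move at time 0 for each path, from its start to its end;
- $p-1$ reverse moves at the position and time of each shared hop.

For a given pattern and given times this correspondence is one to one. Since

$$-\tfrac12(\nu,\nu)+\sum_j\big[(\nu,b_j)-\tfrac12(b_j,b_j)\big]=-\tfrac12(\nu',\nu')+\sum_{i<j}(b_i,b_j),$$

the weights (11) give, for any functional $Y\ge0$ of the paths $r(\tau)$,

$$P\Big[Y\prod_jX_{\gamma_j}\Big]=\sum_{\rm patterns}\int d\boldsymbol\tau\ P_{\mathcal D}\Big[Y\,e^{\sum_{i<j}(b_i,b_j)}\prod_{\rm shared}\Big(\frac2{r_ur_v}\Big)^{p-1}\Big].\tag{18}$$

There is one integration over $(0,1)$ for each distinct selected hop. The lengths of the paths have dropped out, and only their intersections contribute factors.

**Random paths.** For two paths put $I(\gamma,\gamma')=\sum_{u\in\gamma,\,v\in\gamma'}e^{-|u-v|}$. We construct a random path from $x$ to $y$ such that two independent copies satisfy

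$$\mathbb E\,e^{hI}\le1+Ch\qquad(0\le h\le c),\tag{19}$$

uniformly in $D$. Choose coordinates with $x=0$ and $y=(y_\perp,D)$. Define the planar curve

$$a(z)=\frac zDy_\perp+\sum_{j\ge0}\sum_i2^{-j/4}\big(2^j-|z-i2^j|\big)_+\,\xi_{ji}.$$

The sum is restricted to the tent functions supported in $[0,D]$, and the $\xi_{ji}$ are independent and uniform in $[-1,1]^2$. The curve has Lipschitz constant less than 14.

The path visits the points $(\lfloor a(z)\rfloor,z)$ for $z=0,\dots,D$. It goes from one to the next by a shortest horizontal route followed by a vertical step. Its sites at height $z$ lie within distance 15 of $(a(z),z)$. All these paths stay within $29D$ of $x$, so the periodicity does not affect their distances.

For $u\in\gamma$ and $v\in\gamma'$ at heights $z$ and $z'$, the distance $|u-v|$ is at least $|z-z'|$. It is also at least $|a(z)-a'(z)|-14|z-z'|-30$. Combining these bounds with weights $29/30$ and $1/30$ gives

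$$I\le C\sum_zw_z,\qquad w_z=e^{-|a(z)-a'(z)|/30}.$$

Let $0=z_0\le z_1<\dots<z_k\le D$, and put $\delta_l=\min(z_l-z_{l-1},D-z_l)$. If $\delta_l\ge2$, choose $j$ with $2^{j+1}\le\delta_l<2^{j+2}$, and take the tent of this scale whose center is nearest to $z_l$. This tent is supported in $(z_{l-1},D)$, and its value at $z_l$ is at least $c\delta_l^{3/4}$.

Its coefficient $\xi$ does not affect $w_{z_1},\dots,w_{z_{l-1}}$. Averaging $w_{z_l}$ over this two-dimensional variable gives at most $C\delta_l^{-3/2}$. If $\delta_l<2$ we simply use $w_{z_l}\le1$. Averaging in the order $l=k,\dots,1$, we obtain

$$\mathbb E\prod_lw_{z_l}\le\prod_lC(1+\delta_l)^{-3/2}.$$

The sum of this expression over the $z_l$ is at most $C^k$. Expanding $e^{hI}\le\prod_z(1+Chw_z)$ now proves (19).

**Detours.** Call a set *$k$-connected* if it is connected by steps of length at most $k$. The maximal 2-connected sets of bad sites will be called *groups*. For a group $\Gamma$, the set $\partial\Gamma$ of sites at distance exactly 1 from it consists of good sites. These sets are disjoint for distinct groups.

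Let $\mathcal G(\gamma)$ be the event that $x$ and $y$ are joined by a nearest neighbor path of good sites contained in

$$\gamma\ \cup\bigcup_{\Gamma\cap\gamma\ne\emptyset}\partial\Gamma .$$

On this event let $\tilde\gamma$ be the first such self-avoiding path in a fixed ordering. It depends only on $\gamma$ and $r$. We claim that

$$P(\mathcal G(\gamma)^c)\le C\varepsilon .\tag{20}$$

We use the theorem of Kesten and Timár [12]. It states that if $\Gamma\subset\mathbb Z^3$ is finite and 1-connected, then its exterior boundary is connected by nearest neighbor steps. The exterior boundary consists of the sites at distance 1 from $\Gamma$ which can be joined to infinity by a nearest neighbor path avoiding $\Gamma$.

Extend the bad set periodically to $\mathbb Z^3$ and consider its 1-connected components. There are at most $(26e)^s$ 1-connected sets of size $s$ containing a given site. By (15), a component with at least $L/2$ sites occurs with probability at most $L^3(26e\varepsilon)^{L/2}$. A smaller component of size $s$ which contains or encloses $x$ meets a fixed half line from $x$ within distance $s$, and similarly for $y$. The probability of such a component is at most $2\sum_ss(26e\varepsilon)^s$. Both probabilities are at most $C\varepsilon$.

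Outside these events, follow $\gamma$ until the next site belongs to a bad component. The current site is on the exterior boundary of that component, since it is joined to $x$ by good sites. So is the site which follows the last visit of $\gamma$ to that component, since it is joined to $y$ outside the component. Join these two sites along the exterior boundary and continue. After projecting to the torus and erasing loops we obtain the required path, and (20) follows.

We must also control where detours meet. Take two or three paths $\gamma_j$. Let $O$ be the set of sites lying on at least two of them, and let $V$ be the corresponding set for the detoured paths $\tilde\gamma_j$. Call a 2-connected set *common* if it comes within distance 1 of at least two of the $\gamma_j$. If $\mathcal C$ is the family of common groups, the disjointness of the sets $\partial\Gamma$ gives

$$V\subset V_{\mathcal C}\equiv O\cup\bigcup_{\Gamma\in\mathcal C}\partial\Gamma,\qquad|V_{\mathcal C}|\le|O|+26\sum_{\Gamma\in\mathcal C}|\Gamma| .\tag{21}$$

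A 2-connected set within distance 1 of both $u$ and $v$ has at least $\max(1,|u-v|/2)$ sites. There are at most $27(124e)^s$ such sets of size $s$. For small $\lambda$, therefore,

$$\sum_{\Gamma\ \rm common}(2\varepsilon)^{|\Gamma|}\le\lambda\sum_{i<j}I(\gamma_i,\gamma_j),\qquad|O|\le\sum_{i<j}I(\gamma_i,\gamma_j).\tag{22}$$

**Three moments.** Let $X_+$ be the average of $1_{\mathcal G(\gamma)}X_{\tilde\gamma}$ over the random path $\gamma$. Let $X_-$ be the same average with $\tilde\gamma$ traversed from $y$ to $x$. We apply (18) to these variables by letting $Y$ be the indicator that the detoured paths take given values, and then summing over these values.

With one path there are no shared hops, and $\mathcal D$ is the single move $x\to y$. Hence

$$P[X_+]\le\langle e^{i(\theta_y-\theta_x)}\rangle=\langle\cos(\theta_x-\theta_y)\rangle .\tag{23}$$

For $X_+X_-$ we keep only the pattern without shared hops. The two forced moves cancel, so that $P_{\mathcal D}=P$. Since the detoured paths are good, $|(b_1,b_2)|\le|V|/r_*^2$. By (15), (21) and (22), the mean of $|V|$ on the event that both detours exist is at most $CI(\gamma_1,\gamma_2)$. Using (19) and (20) we get

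$$P[X_+X_-]\ge1-C\varepsilon-C\,\mathbb EI/r_*^2\ge1-C\lambda .\tag{24}$$

For $X_+X_-^2$, a pattern consists of a set $\Sigma$ of oriented bonds inside $V$, with one of four choices of sharing paths for each bond. The list $\mathcal D$ depends only on the pattern and on the times of the shared hops. As $2/r_*^2\le1$, the integrand of (18) is at most $(2/r_*^2)^{|\Sigma|}e^{3|V|/r_*^2}$.

We replace $V$ by $V_{\mathcal C}$ and sum over all possible families $\mathcal C$ of disjoint common sets. By (15), a given family is bad with $P_{\mathcal D}$-measure at most $\prod_{\Gamma\in\mathcal C}\varepsilon^{|\Gamma|}$, whatever $\mathcal D$ is. For a given family, the sum of $(2/r_*^2)^{|\Sigma|}$ over patterns is at most $(1+8/r_*^2)^{6|V_{\mathcal C}|}$. Thus

$$P[X_+X_-^2]\le\mathbb E\sum_{\mathcal C}e^{51|V_{\mathcal C}|/r_*^2}\prod_{\Gamma\in\mathcal C}\varepsilon^{|\Gamma|}\le\mathbb E\exp\Big(\frac{51|O|}{r_*^2}+\sum_{\Gamma\ \rm common}(2\varepsilon)^{|\Gamma|}\Big).$$

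By (22), Hölder's inequality and (19),

$$P[X_+X_-^2]\le\mathbb E\,e^{C\lambda I}\le1+C\lambda .\tag{25}$$

Finally $X_+\ge0$, so the Schwarz inequality gives

$$P[X_+X_-]^2\le P[X_+]\,P[X_+X_-^2].$$

Inserting (23)–(25) proves (17). Combining (17) with (10) and $\varphi_0^2\le C/\lambda$, we find

$$\langle|\Phi_x-\Phi_y|^2\rangle\le C\qquad\text{for all }x,y.\tag{26}$$

Since $\langle\bar\Phi_x\Phi_y\rangle=\langle r_x^2\rangle-\frac12\langle|\Phi_x-\Phi_y|^2\rangle$, the estimate (3) follows from (10) and (26).

## 7 Evolution in the Laboratory Frame

The state $\varrho_T$ averages over the direction of the condensate. We select a direction by acting with a function of the order parameter, in the spirit of Koma and Tasaki [13]. Brackets without a subscript refer to $\varrho_T$.

Let $M=L^{-3}\sum_x\Phi_x$. By (10) and (26),

$$\langle|\Phi_x-M|^2\rangle\le C,\qquad\langle(|M|-\varphi_0)^2\rangle\le C .$$

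Choose a constant $b_0$ such that $\big||M|-\varphi_0\big|\le b_0/2$ with probability at least $1/2$. Let $f=f(M)$ be smooth, with values in $[0,1]$ and $|\nabla_Mf|\le C$. We take $f=1$ for $|M-\varphi_0|\le b_0$ and $f=0$ for $|M-\varphi_0|\ge2b_0$. The initial state is

$$\varrho(0)=f\varrho_Tf/z,\qquad z=\langle f^2\rangle .$$

In $\varrho_T$ the angle $\arg M$ is uniform and independent of all rotation invariant functions of the field. This gives $z\ge b_0/(4\pi\varphi_0)$. On the support of $f$ one has $|\arg M|\le\pi b_0/\varphi_0$, an event of probability at most $4\pi z$. Since $|\Phi_x-M|$ is invariant, it follows that

$$\langle|\Phi_x-\varphi_0|^2\rangle_{\varrho(0)}\le C,\qquad\langle[f,[K,f]]\rangle=\langle|\nabla f|^2\rangle\le Cz/L^3,\tag{27}$$

where $\nabla$ is the gradient with respect to all the fields.

Because $e^{-iHt}$ equals $e^{-i\omega Qt}e^{-iKt}$ up to a phase, it suffices to prove (4) for $\hat\varrho(t)=e^{-iKt}\varrho(0)e^{iKt}$ with $\varphi_0$ in place of $\varphi_0e^{i\omega t}$. We treat the amplitude and the phase separately.

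For the amplitude, consider the state $\sigma=\varrho_T^{1/2}f^2\varrho_T^{1/2}/z$. It has the same spectrum as $\varrho(0)$, and hence the same entropy. It satisfies $\sigma\le\varrho_T/z$, so the operator monotonicity of the logarithm gives $\mathcal F(\sigma)-F(K)\le T\log(1/z)$. The energy of $\varrho(0)$ exceeds that of $\sigma$ by $\langle[f,[K,f]]\rangle/2z$. Therefore

$$\mathcal F(\hat\varrho(t))-F(K)=\mathcal F(\varrho(0))-F(K)\le C\log(1/\lambda).$$

Thus (10) holds in the state $\hat\varrho(t)$ at all times.

For the phase, write $\hat\varrho(t)=\psi_t\psi_t^\dagger$ with $\psi_t=z^{-1/2}e^{-iKt}fe^{iKt}\varrho_T^{1/2}$. Let $E_j$ be the eigenvalues of $K$, let $\rho_j$ be their Gibbs weights, and put $E=|E_j-E_k|$. In the Hilbert–Schmidt norm,

$$\|\psi_t-\psi_0\|^2=\frac1{2z}\sum_{j,k}(\rho_j+\rho_k)\,|f_{jk}|^2\,|e^{iEt}-1|^2 .$$

For $E>0$ we use

$$\rho_j+\rho_k\le|\rho_j-\rho_k|\,(1+2T/E),\qquad|e^{iEt}-1|^2\le\min(2E|t|,\,E^2t^2).$$

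The sum rule $\sum_{j,k}|\rho_j-\rho_k|\,E\,|f_{jk}|^2=\langle[f,[K,f]]\rangle$ and (27) then give

$$\|\psi_t-\psi_0\|^2\le C(|t|+Tt^2)/L^3 .\tag{28}$$

The operator $e^{i\theta_x}-1$ has norm 2, and $\varphi_0|e^{i\theta_x}-1|\le2|\Phi_x-\varphi_0|$. By (27),

$$\varphi_0\,\|(e^{i\theta_x}-1)\psi_t\|\le C+2\varphi_0\|\psi_t-\psi_0\| .$$

We insert this bound, together with (10) and (28), in the inequality

$$|\Phi_x-\varphi_0|\le|r_x-\varphi_0|+\varphi_0|e^{i\theta_x}-1| .$$

This gives (4) and completes the proof of (A).

## 8 Discussion

The content of the result is clearest for $\lambda=g/N$, with $g$ arbitrary and fixed. For $\omega^2-m_0^2\ne gG/6$, statements (A) and (B) give

$$\frac1N\langle\bar\Phi_x\Phi_y\rangle=\Big[\frac6g(\omega^2-m_0^2)-G(\omega^2)\Big]_++O(N^{-1/2}),$$

uniformly in $x$, $y$ and $L\ge N/g$. The surface $\omega^2-m_0^2=gG(\omega^2)/6$ in the variables $(\omega,T)$ is therefore the exact threshold for a condensate of order $\sqrt N$. The limiting amplitude tends to zero continuously on this surface. The jump found numerically for $N=4$ in the Gaussian approximation [3] is absent at this order.

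The amplification predicted in [2] can now be stated for the exact theory. Take $T=0$, and suppose that the vacuum is in the broken phase, $-m_0^2>gG(0)/6$. At large $N$ the amplitude exceeds its $\omega\to0$ limit by

$$\frac\lambda3\,\delta\varphi_0^2=2\omega^2+\frac g3\big[G(0)-G(\omega^2)\big].$$

The first term is the classical one. The second is positive at every frequency. For small $\omega$ it behaves as $g\,\omega^2\log(1/\omega^2)/48\pi^2$, which is the usual logarithm of the large $N$ gap equation. The linear law of [2] comes from the nonzero value of $\mu$ at $q=0$ in the Gaussian approximation, and it does not survive in this limit.

The result has several limitations.

- At fixed $N$ and small $\lambda$ it establishes the existence and the persistence of the rotating solution, but the correction $nG$ is then smaller than our error. This correction is resolved when $n\gg\lambda^{-1/2}$.
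- We make no claim for the values $N=4$, $\lambda=86.7$ used in [2].
- The constants are not uniform as $\omega\to0$ or $\Delta\to0$, nor in the lattice spacing.
- Statement (B) bounds the amplitude by a constant. It does not show that the condensate vanishes identically.
- Solutions with a nonzero spatial wave vector, including the space-like ones, are not treated.

To summarize, the condensates rotating in time which were found in the mean field approximation exist in the exact lattice theory. Their amplitude, including the contribution of quantum and thermal fluctuations, is given by the gap equation with an error that does not grow with the size of the system.
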